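\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\h}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sh}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\begin{document}

\title{The virtual Haken theorem: Degrees and Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed hyperbolic 3-manifold has a finite cover with positive Betti number. We ask how large this cover has to be for the Dehn fillings $M(\beta)$ of a fixed one-cusped hyperbolic 3-manifold.

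First, we show that degree $|\beta|^{o(1)}$ always suffices, and that the degree is bounded on average. For a knot in $S^3$, we exhibit surgeries where it has order exactly $\log|\beta|$.

Second, we develop the method behind these bounds, which is a way of splicing permutation representations. It also shows that the quotient of a hyperbolic 2-orbifold group by an $n$th power has a subgroup of index $O(n)$ mapping onto a free group of rank 2. This is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed orientable hyperbolic 3-manifold. If its first Betti number is positive, then $N$ contains an incompressible surface and so is Haken. Agol \cite{Ag}, building on Kahn--Markovic \cite{KM} and Wise \cite{Wi}, proved that this always happens in some finite cover. In fact $\pi_1(N)$ is \emph{large}: a finite index subgroup maps onto the free group $F_2$. For a 3-manifold $N$, let $d(N)$ be the least index of such a subgroup. This is an upper bound for the least degree of a cover with positive Betti number.

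We will estimate $d$ in families of Dehn fillings. Let $M$ be a compact orientable 3-manifold whose boundary is a torus. Write $M(\beta)$ for the filling along a slope $\beta$, and $\Delta(\alpha,\beta)$ for the absolute value of the intersection number. Suppose that some $M(\alpha)$ is Seifert fibered over a hyperbolic orbifold $\Sigma$, and that the image of $\pi_1(\partial M)$ in $\pi_1(\Sigma)$ is torsion free. Dunfield and Thurston \cite[Theorem 7.3]{DT}, extending Boyer and Zhang \cite{BZ}, showed that $M(\beta)$ then has a cover with positive Betti number once $\Delta(\alpha,\beta)$ is big enough. For hyperbolic fillings, Agol's theorem gives such a cover with no Seifert hypothesis. Neither result estimates the degree.

Our main theorem does, and it needs no Seifert filling. Fix a Euclidean norm on $H_1(\partial M;\mathbb R)$.

\begin{theorem}\label{main}
Let $M$ be a compact orientable 3-manifold with boundary a torus and with hyperbolic interior. There is an $R_0$ such that the following hold for slopes with $|\beta|>R_0$.
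\begin{enumerate}
\item For every $\epsilon>0$ there is a $C$ with $d(M(\beta))\le C|\beta|^{\epsilon}$.
\item For every $k\geq 1$, the average of $d(M(\beta))^k$ over the slopes with $R_0<|\beta|\le R$ stays bounded as $R\to\infty$.
\end{enumerate}
\end{theorem}

One cannot replace (1) by a constant, or by anything growing more slowly than $\log|\beta|$.

\begin{theorem}\label{knots}
Let $M$ be the exterior of a hyperbolic knot in $S^3$, and set $v_n=\operatorname{lcm}(1,\dots,n)$. Every cover of $M(1/v_n)$ with positive Betti number has degree greater than $n$, while $d(M(1/v_n))=O(n)$. Thus $d(M(\beta))\asymp\log|\beta|$ for these slopes.
\end{theorem}

We have not been able to decide whether $O(\log|\beta|)$ is an upper bound for all slopes; see Section \ref{questions}. For the group-theoretic form of the Dunfield--Thurston theorem \cite[Theorem 7.4]{DT}, we do get the right order of growth.

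\begin{theorem}\label{fuchsian}
Let $\Gamma$ be the fundamental group of a closed hyperbolic 2-orbifold without mirrors, and let $\gamma\in\Gamma$ have infinite order. There is a $C$ such that, for all large $n$, the group $\Gamma/\ncl{\gamma^n}$ has a subgroup of index at most $Cn$ which maps onto $F_2$.
\end{theorem}

To see that this is sharp, let $\gamma$ be the commutator of the generators of the $(2,3,7)$ triangle group, and let $n$ be prime. The quotient is perfect and is normally generated by $\gamma$, so it has no proper subgroup of index less than $n$. In the situation of \cite[Theorem 7.3]{DT}, Theorem \ref{fuchsian} gives $d(M(\beta))=O(\Delta(\alpha,\beta))$, whether or not $M$ is hyperbolic.

\sh{Earlier work}
Cooper and Long \cite{CL} constructed Haken covers for many fillings before Agol's theorem. Lackenby \cite{La} and Olshanskii--Osin \cite{OO} showed that a large group stays large after killing suitable high powers. Their exponents are multiples of a fixed integer, and the main difficulty here is to avoid such a restriction. The existence statement closest to ours is that all long group-theoretic fillings of $M$ are virtually special, which comes from Cooper--Futer \cite{CF}, Groves--Manning \cite{GM2} and Einstein--Groves \cite{EG}. We use it to handle finitely many cases. We know of no earlier bound, even a polynomial one, for all long fillings of a general $M$.

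Splicing small permutation representations into big ones goes back to Higman and Conder \cite{Co}, and appears in \cite[Section 12]{DT}. Our basic move is a permutation version of bending along a surface. We also rely on separability theorems of Minasyan \cite{Mi}, Shepherd \cite{Sh}, and Bustamante--Reyes--Riolo \cite{BRR}; these are stated in Section \ref{cocycles}.

\sh{Outline of the paper}
Section \ref{transfer} reduces the theorems above to one statement about hyperbolic groups, Theorem \ref{group}. Section \ref{surgery} proves that statement, given a pair of cocycles which are constructed in Section \ref{cocycles}. Section \ref{walls} checks that the orbifold groups we need satisfy its hypothesis. Some questions are collected in Section \ref{questions}.

\section{Transferring covers between Dehn fillings}\label{transfer}

Set $G=\pi_1(M)$ and $P=\pi_1(\partial M)\cong\Z^2$. For any subgroup $L\le P$ containing $\beta$, the group $G/\ncl L$ is a quotient of $\pi_1(M(\beta))$. In \cite{DT}, the subgroup $L$ is generated by $\beta$ and the Seifert slope. We will instead choose $L$ to have small index and to contain one of finitely many vectors $w$. Then $G/\ncl L$ is a quotient of one of finitely many hyperbolic orbifold groups by a long element, and we need to count sheets for such quotients.

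A word hyperbolic group $\Gamma$ is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Cocompact lattices in $\operatorname{Isom}(\Hy^2)$ and $\operatorname{Isom}(\Hy^3)$ are cubulated \cite{BW,KM}. An \emph{axis group} $E\le\Gamma$ is the stabilizer of the pair of fixed points in $\partial\Gamma$ of an element of infinite order. Let $E^+$ be the subgroup fixing both points. We always assume that $E^+$ is abelian, and write $E^+=\pair t\times T$ with $T$ finite.

\begin{definition}
A \emph{transverse wall} for $E$ is a quasiconvex subgroup $H\le\Gamma$ together with a subset $\h\subset\Gamma$ such that:
\begin{enumerate}
\item[(W1)] $\h H=\h$, and for each $g\in\Gamma$ the symmetric difference $g\h\,\triangle\,\h$ is a finite union of cosets $yH$;
\item[(W2)] $t^j\in\h$ and $t^{-j}\notin\h$ for all large $j$;
\item[(W3)] $H$ has finite intersection with every conjugate of $E$.
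\end{enumerate}
\end{definition}

One should picture an immersed surface which crosses the closed geodesic for $E$ but does not contain it.

\begin{theorem}\label{group}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group, and $E$ an axis group with $E^+$ abelian which has a transverse wall. Then there are constants $C$ and $n_0$ with the following property. Suppose $\gamma\in E^+$ has infinite order, $\pair\gamma$ is normal in $E$, and $[E^+:\pair\gamma]\ge n_0$. Then $\Gamma/\ncl\gamma$ has a subgroup of index at most $C\,[E^+:\pair\gamma]$ which maps onto $F_2$.
\end{theorem}

\begin{lemma}\label{wallsexist}
\begin{enumerate}
\item In the fundamental group of a closed hyperbolic 2-orbifold without mirrors, every axis group has a transverse wall.
\item Let $M$ be as in Theorem \ref{main}, and let $w\in P$ be sufficiently long, but not necessarily primitive. Then $G/\ncl w$ is a cocompact Kleinian group, in which $E=E^+=P/\Z w$ is an axis group with a transverse wall.
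\end{enumerate}
\end{lemma}

In case (1) the group $E^+$ is infinite cyclic, so Theorem \ref{fuchsian} follows at once. For the other two theorems we also need the following known result.

\begin{theorem}[\cite{CF,GM2,EG}]\label{finitefill}
Let $M$ be as in Theorem \ref{main}. There is an $R_0$ such that $G/\ncl L$ is large for every finite index subgroup $L\le P$ with no non-zero vector of length at most $R_0$.
\end{theorem}

Here is how to extract this from the references. By \cite[Theorem 3.1]{EG}, closed quasi-Fuchsian surfaces give a relatively geometric action of $G$ on a CAT(0) cube complex. Edge stabilizers contain no parabolics, so the infinite cell stabilizers are exactly the conjugates of $P$. Hence \cite[Proposition 2.3]{EG} applies to all sufficiently long fillings, and shows that $G/\ncl L$ acts properly and cocompactly on a CAT(0) cube complex. This group is non-elementary hyperbolic \cite{GM1}, so it is large by \cite{Ag}.

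Increase $R_0$ so that Lemma \ref{wallsexist}(2) applies whenever $|w|>R_0$, and so that the finite set $\cE$ of primitive vectors of length at most $R_0$ is non-empty. If $\beta$ is a slope with $|\beta|>R_0$, then $\Delta(\alpha,\beta)\neq0$ for all $\alpha\in\cE$. For a prime $r$, let $q_r(\beta)$ be the largest power of $r$ which divides one of these integers.

\begin{lemma}\label{rpart}
For each sufficiently large prime $r$ there is a $C_r$ such that $d(M(\beta))\le C_r\,q_r(\beta)$ whenever $|\beta|>R_0$.
\end{lemma}

\begin{proof}
Take $r$ so large that $|r\alpha|>R_0$ for all $\alpha\in\cE$. Put $q=q_r(\beta)$ and
\[
L=\{v\in P : rq \text{ divides } \Delta(v,\beta)\}.
\]
This subgroup contains $\beta$ and has index $rq$. A non-zero vector of length at most $R_0$ has the form $k\alpha$ with $\alpha\in\cE$ and $0<k<r$, so it is not in $L$.

Choose $\alpha\in\cE$ with $q\mid\Delta(\alpha,\beta)$, and set $w=r\alpha$. Then $w\in L$ and $\alpha\notin L$, so $w$ is primitive in $L$. Thus $L/\Z w$ is an infinite cyclic subgroup of index $rq$ in $P/\Z w$. There are finitely many choices for $w$. By Theorem \ref{group}, once $q$ exceeds a constant depending on $r$, the group $G/\ncl L$ has a subgroup of index at most $C_rq$ mapping onto $F_2$. For smaller $q$ there are only finitely many possible $L$, and Theorem \ref{finitefill} applies to each. Finally, pull the subgroup back to $\pi_1(M(\beta))$.
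\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cR$ be a set of $l$ primes for which Lemma \ref{rpart} holds. Write $n_\cR$ for the largest divisor of $n$ whose prime factors lie in $\cR$, and let $e=|\cE|$. The product of the $q_r(\beta)$ over $r\in\cR$ divides $\prod_{\alpha\in\cE}\Delta(\alpha,\beta)_\cR$. Using the smallest $q_r(\beta)$, we get
\[
d(M(\beta))\le C\max_{\alpha\in\cE}\,\bigl(\Delta(\alpha,\beta)_\cR\bigr)^{e/l}.
\]
Since $\Delta(\alpha,\beta)=O(|\beta|)$, taking $l\geq e/\epsilon$ proves (1).

For (2), take $l\ge 2ek$, so that $d(M(\beta))^k\le C\sum_{\alpha}(\Delta(\alpha,\beta)_\cR)^{1/2}$. Fix $\alpha$. As $\beta$ runs over slopes of length at most $R$, the integer $\Delta(\alpha,\beta)$ is at most $cR$ for a constant $c$, and it takes each value $O(R)$ times. Also
\[
\sum_{1\le n\le cR}(n_\cR)^{1/2}\le\sum_{q=q_\cR}q^{1/2}\,\frac{cR}{q}=O(R),
\]
because $\cR$ is finite. So the sum of the $d(M(\beta))^k$ is $O(R^2)$, and the number of slopes has order $R^2$.
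\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
Let $\beta=\mu+v_n\lambda$, where $\mu$ and $\lambda$ are the meridian and longitude. In an action of $\pi_1(M(\beta))$ on at most $n$ points, $\lambda^{v_n}$ acts trivially. Hence so does $\mu$, which normally generates the group. As $M(\beta)$ is a homology sphere, this gives the lower bound.

Now fix $r$ as in Lemma \ref{rpart}. For $\alpha=a\mu+b\lambda$ in $\cE$ we have $\Delta(\alpha,\beta)=|av_n-b|$. If $b\ne0$, the power of $r$ dividing this is bounded as $n\to\infty$. If $b=0$, it is at most $n$. So $d(M(\beta))=O(n)$, and $\log v_n\asymp n$ by Chebyshev's estimates.
\end{proof}

\section{Surgery on permutation representations}\label{surgery}

We now prove Theorem \ref{group}. We need a small finite $\Gamma$-set on which $\gamma$ acts trivially. The plan is to start with many copies of a fixed one, and then cut and rejoin the orbits of $E$. Regluing along a wall disturbs every orbit which crosses it. So we use the commutator of two regluings, chosen so that only one orbit feels both.

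Suppose $\Gamma\to\Lambda$ is a surjection which is injective on $E$. We regard $E$ as a subgroup of $\Lambda$, and let $\Gamma$ act on $\Lambda$ by left multiplication. A \emph{cocycle} is a function $\xi\colon\Gamma\times\Lambda\to\Z$ such that each $\xi(g,\cdot)$ has finite support and
\[
\xi(gh,x)=\xi(g,hx)+\xi(h,x).
\]
Its \emph{flux} is the function $\hat\xi(x)=\sum_{j\in\Z}\xi(t,t^jx)$. Set $D=\{t,t^{-1}\}\cup T$. The following lemma is proved in the next section.

\begin{lemma}\label{twococycles}
Under the hypotheses of Theorem \ref{group}, there is such a quotient $\Lambda$ with a free abelian normal subgroup $A$ of finite index, for which $A\cap E$ is generated by a positive power $\tau$ of $t$. Moreover, there are cocycles $\xi_1,\xi_2$ such that:
\begin{enumerate}
\item[(a)] $\hat\xi_1=\hat\xi_2=1$ on $E^+$;
\item[(b)] if $\hat\xi_1(x)\ne0$ and $\hat\xi_2(xd^{-1})\neq0$ for some $d\in D$, then $x\in E$;
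\item[(c)] $\hat\xi_1(x)=\hat\xi_2(x)=0$ unless $x^{-1}\tau x=\tau^{\pm1}$;
\item[(d)] $\xi_1(g_1,1)\ne0$ for some $g_1$ in the kernel of $\Gamma\to\Lambda$.
\end{enumerate}
\end{lemma}

\sh{Local surgeries}
Fix a finite symmetric generating set $S$ of $\Gamma$ which contains $D$ and, if $E\neq E^+$, an element $\iota\in E\setminus E^+$. Give $\Lambda$ the graph metric with edges from $x$ to $sx$. Right translations are isometries.

For any set $I$, the \emph{standard} action on $\Lambda\times I$ is $g(x,i)=(gx,i)$. We call the sequence $n\mapsto t^n\omega$ the \emph{trajectory} of $\omega$. A \emph{local surgery} with support $B$ and duration $\nu$ is another action $*$ of $\Gamma$ on $\Lambda\times I$ such that:
\begin{itemize}
\item $B\subset\Lambda$ is finite, and $s*(x,i)=(sx,i)$ whenever $s\in S$ and $x\notin B$;
\item for each orbit of $t$, all its visits to $B\times I$ occur within $\nu$ consecutive steps.
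\end{itemize}
An orbit of $t$ which follows the trajectory of $\omega$ for $n\ll0$ then follows the trajectory of some $\Pi(\omega)$ for $n\gg0$. This defines a permutation $\Pi$ of $\Lambda\times I$, the \emph{scattering map}. It commutes with the standard action of $t$. We can \emph{translate} a surgery by $z\in\Lambda$, conjugating it by right multiplication by $z$; the new support is $Bz$.

\begin{lemma}\label{superpose}
Given $\delta$ and $\nu$, there is a $\rho$ with the following property. Let $*_k$ be a family of local surgeries of duration $\nu$, whose supports $B_k$ have diameter at most $\delta$ and are pairwise more than $\rho$ apart. Let each $s\in S$ act by $*_k$ on $B_k\times I$, and in the standard way elsewhere. This defines an action of $\Gamma$.

An orbit of $t$ follows trajectories, except for passages through the supports. A passage through $B_k$ stays within $\nu$ of $B_k$, and switches from the trajectory of $\omega$ to that of $\Pi_k(\omega)$. Every orbit of $t$ has a point more than $\nu+3$ from all the supports.
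\end{lemma}

\begin{proof}
The bijection $s*_k$ is standard off $B_k\times I$, so it takes $B_k\times I$ onto $sB_k\times I$. Thus if we apply a word one letter at a time, a point which leaves $B_k$ moves at unit speed until it next meets a support. Take $\rho$ larger than the lengths of the relators in a finite presentation on $S$, including the relators $ss^{-1}$. The path traced by a relator then meets at most one support. It is therefore a path for a single action, and it closes up.

In the same way, an orbit of $t$ which visits $B_k$ agrees with an orbit for $*_k$, both forwards and backwards, until it reaches another support. For large $\rho$, this interval includes all the visits of that orbit to $B_k$, with long standard stretches on each side. The remaining claims follow. For an orbit meeting no support, the last claim holds because a trajectory is an unbounded path of unit speed.
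\end{proof}

\sh{Commutators}
Let $\xi$ be one of $\xi_1,\xi_2$, and let $z$ be a permutation of $I$. The cocycle identity says that $g\cdot(x,i)=(gx,z^{\xi(g,x)}i)$ is an action. Given a function $p\colon I\to D$, conjugate this action by $(x,i)\mapsto(xp_i,i)$. We get
\[
g*(x,i)=(gx\,p_i^{-1}p_j,\;j),\qquad\text{where } j=z^{\xi(g,\,xp_i^{-1})}\,i .
\]
Call this the \emph{elementary surgery} $[\xi,z,p]$. The supports of the $\xi(s,\cdot)$ are finite, and along an orbit of $t$ the point $xp_i^{-1}$ is simply multiplied by $t$ at each step. So all elementary surgeries are local, with a common support $B_0$ and a common duration which do not depend on $I$, $z$ or $p$. The scattering map is
\begin{equation}\label{scatter}
(x,i)\mapsto(x\,p_i^{-1}p_j,\;j),\qquad\text{where } j=z^{\hat\xi(xp_i^{-1})}\,i .
\end{equation}

A \emph{block} $(y,z,p)$ is the sequence of four elementary surgeries
\[
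[\xi_1,y,1],\quad[\xi_2,z,p],\quad[\xi_1,y^{-1},1],\quad[\xi_2,z^{-1},p].
\]
Its \emph{commutator} is the permutation $\tilde z^{-1}\tilde y^{-1}\tilde z\tilde y$ of $E^+\times I$, where
\[
\tilde y(e,i)=(e,yi)\qquad\text{and}\qquad\tilde z(e,i)=(e\,p_i^{-1}p_{zi},\,zi).
\]
Given four blocks, number their surgeries $0,\dots,15$ in order, and translate the $k$th by $\tau^{k\ell}$. For large $\ell$, Lemma \ref{superpose} combines them into one action.

\begin{lemma}\label{compound}
For all large $\ell$, this action is a local surgery. The bound on $\ell$, the support and the duration are independent of $I$ and of the blocks. The scattering map is the identity off $E\times I$. On $E^+\times I$, it applies the commutators of the four blocks in order.
\end{lemma}

\begin{proof}
Call $x$ \emph{rising} if $x^{-1}\tau x=\tau$, \emph{falling} if $x^{-1}\tau x=\tau^{-1}$, and \emph{slanted} otherwise. These classes are preserved by right multiplication by $E^+$, and hence by the maps (\ref{scatter}). Let $\Pi_0,\dots,\Pi_{15}$ be the scattering maps before translation. By (c), they fix $(x,i)$ when $x$ is slanted. For other $x$ we have $x\tau^{k\ell}=\tau^{\pm k\ell}x$. So translation does not change the $\Pi_k$.

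A slanted orbit resumes its original trajectory after each passage. It therefore has trivial scattering, and it spends a bounded time near the supports.

Now consider a rising orbit which meets some support, and write $\tau=t^{m_0}$. We can shift time so that it starts on the trajectory of $(x,i)$ with $x\in B_0$. Each passage multiplies $x$ on the right by an element of $D^{-1}D$. It follows that the orbit can meet $B_0\tau^{k\ell}$ only at times $k\ell m_0+O(1)$, with the error independent of $\ell$. If its current trajectory misses this set, then $\Pi_k$ fixes that trajectory. So for large $\ell$ the total scattering is $\Pi_{15}\cdots\Pi_1\Pi_0$, and the duration is bounded. For a falling orbit the order is reversed.

Points of $E^+$ are rising, so (a) gives the claim on $E^+\times I$. Each $\Pi_k$ preserves the complement of $E\times I$. On that complement, (b) says that the first two maps of a block move disjoint sets of points, so they commute. The last two maps are their inverses. Thus each block contributes the identity, in either order.
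\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Fix a word in $S$ for the element $g_1$ in (d). Fix $\ell$ as in Lemma \ref{compound}, and much larger than the length of this word. Let $B$ and $\nu$ be the resulting support and duration.

\emph{Step 1: where to operate.} We will put a translate of the surgery at each point of a set $Z\subset\Lambda$. Choose $\rho'$ so large that Lemma \ref{superpose} applies whenever the points of $Z$ are more than $\rho'$ apart. We also take $\rho'$ much larger than $\ell m_0$ and the diameter of $B\cup\{1\}$.

Let $Y=\Lambda/A^q$, where $A^q$ is the subgroup of $q$th powers, and let $m$ be the order of $t$ in $Y$. Join two points of $Y$ if they are within distance $\rho'$. The maximum degree of this graph is bounded independently of $q$, while each orbit $Ey$ has at least $m\geq q$ points. A theorem of Haxell \cite{Ha} says that if the vertices of a graph are partitioned into classes of size at least twice the maximum degree, then some independent set contains one point of each class. Fix $q$ large enough for this to apply to the orbits $Ey$, and so that $A^q$ has no non-trivial element within $\rho'$ of $1$.

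Let $Z$ be the preimage in $\Lambda$ of the independent set. Its points are more than $\rho'$ apart, it is invariant under $A^q$, and $EZ=\Lambda$. Since $E\cap A^q=\pair{t^m}$, we also have
\begin{equation}\label{onepercore}
Z\cap Ex_0=\pair{t^m}x_0\qquad\text{for each }x_0\in Z.
\end{equation}
Nothing so far depends on $\gamma$.

\emph{Step 2: the blocks.} Inverting $\gamma$ if necessary, write $\gamma=t^n\theta$ with $n>0$ and $\theta\in T$. Then $[E^+:\pair\gamma]=n|T|$. Let $J$ be a set with $n|T|$ elements, and put $k=m|T|$. Divide $J$ into subsets $J_1,\dots,J_k$ whose sizes $l_j$ are within $1$ of $n/m$. Set
\[
u_j=t^{ml_j}\gamma^{-1}\qquad\text{and}\qquad w_j=u_1\cdots u_j .
\]
Then $w_k=\theta^{-k}=1$, and each $w_j$ is a product of at most $mk+1$ elements of $D$. For each $j<k$ and each factor $d$ of $w_j$, match an element of $J_j$ labeled $d$ with an element of $J_{j+1}$ labeled $d^{-1}$. If $n$ is large, we can do this using no element twice; this determines $n_0$. Label the unmatched elements $1$. The product of the labels on $J_j$ is now $w_jw_{j-1}^{-1}=u_j$.

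Let $I=J\times\{1,2\}$, and let $e_i\in D$ be the label of the first coordinate of $i$. Let $\mu$ be the involution of $I$ given by the matching, and $\epsilon$ the involution exchanging the two copies of $J$. We operate on $\Lambda\times I\times F_2$, with $F_2=\pair{a,b}$, using these four blocks:
\begin{enumerate}
\item $y$ is left multiplication by $a$ on $F_2$, and $z$ and $p$ are trivial.
\item $y$ is left multiplication by $b$ on $F_2$, and $z$ and $p$ are trivial.
\item $y=\mu$ and $z=\mu\epsilon$. For each matched pair, choose one of its members $x\in J$, and let $p$ take $(x,1)$ to the label of $x$. Elsewhere $p$ is $1$.
\item $y$ cyclically permutes each $J_j\times\{1\}$ and fixes $J\times\{2\}$, while $z=\epsilon$ and $p$ is trivial.
\end{enumerate}
The first two commutators are trivial. The third fixes $i$ and multiplies $e$ by $p_i\,p_{\epsilon i}\,p_{\mu i}^{-1}\,p_{\mu\epsilon i}^{-1}=e_i$. The fourth acts on $I$ by a permutation $\sigma$ whose cycles are the sets $J_j\times\{1\}$ and $J_j\times\{2\}$. So over $E^+$ the scattering map is
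\[
(e,i,f)\mapsto(e_ie,\,\sigma i,\,f).
\]

Use Lemma \ref{superpose} to combine the translates of this surgery by all points of $Z$. The resulting action $*$ commutes with right multiplication by $A^q$ and by $F_2$. It therefore descends to $Y\times I\times F_2$, and to $Y\times I$.

\emph{Step 3: $\gamma$ acts trivially on $Y\times I\times F_2$.} Let $x_0\in Z$, and let $x\in E^+x_0$ be more than $\nu+2$ from all the supports. By Lemma \ref{compound} and (\ref{onepercore}), the only translates which scatter trajectories over $E^+x_0$ are those at the points of $\pair{t^m}x_0$. In $m$ steps, the orbit of $(x,i,f)$ passes exactly one of them. The point $t^mx$ is also far from the supports, by periodicity, so
\[
t^m*(x,i,f)=(e_it^mx,\,\sigma i,\,f).
\]
At this point $e_i^{-1}$ acts in the standard way. Hence in $Y\times I\times F_2$ we have
\[
(t^me_i^{-1})*(x,i,f)=(x,\sigma i,f).
\]
Go once around the cycle of $\sigma$ containing $i$, say the one over $J_j$. Since $E^+$ is abelian, we find that $t^{ml_j}u_j^{-1}=\gamma$ fixes $(x,i,f)$.

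Every orbit of $t$ contains a point more than $\nu+3$ from the supports. After applying $\iota$ if necessary, this point is of the kind just considered. The fixed set of $\pair\gamma$ is invariant under $E$, as $\pair\gamma$ is normal in $E$. So $\gamma$ fixes everything.

\emph{Step 4: a free quotient.} Choose $x_0\in Z$ and $i\in I$. Let $\Gamma'$ be the stabilizer in $\Gamma/\ncl\gamma$ of the point $(x_0,i)$ of $Y\times I$. Its index is at most $|Y||I|=2|Y|\,[E^+:\pair\gamma]$. The formula $g*(x_0,i,1)=(x_0,i,\varphi(g))$ defines a homomorphism $\varphi\colon\Gamma'\to F_2$.

Let $c=\xi_1(g_1,1)\neq0$. Starting from $x_0$, the word for $g_1$ meets only the surgery numbered $0$, so $\varphi(g_1)=a^c$. Starting from $\tau^{4\ell}x_0$, it meets only the surgery numbered $4$, and multiplies the last coordinate by $b^c$. The path from $x_0$ to $\tau^{4\ell}x_0$ along powers of $t$ meets only the first two blocks, which alter nothing but the last coordinate. So $\varphi(\tau^{-4\ell}g_1\tau^{4\ell})$ is a conjugate of $b^c$. The image of $\varphi$ is thus a non-abelian free group, and it maps onto $F_2$.
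\end{proof}

\section{Finding the cocycles}\label{cocycles}

Here are the separability results we need. A cubulated hyperbolic group is virtually special \cite{Ag}, and its quasiconvex subgroups are separable and act cocompactly on convex subcomplexes \cite{HW}. So the cited theorems apply as follows.

\begin{theorem}\label{sep}
Let $\Gamma$ be a cubulated hyperbolic group.
\begin{enumerate}
\item \textup{(Minasyan \cite{Mi})} A product of finitely many quasiconvex subgroups is closed in the profinite topology.
\item \textup{(Shepherd \cite[Theorem 1.6]{Sh})} Let $P_1,P_2$ be quasiconvex subgroups, with $P_1$ meeting each conjugate of $P_2$ in a finite group. Then there is a torsion free normal subgroup $\dot\Gamma$ of finite index and a homomorphism $\psi\colon\dot\Gamma\to P_1$ which is the identity on $P_1\cap\dot\Gamma$, and is trivial on $gP_2g^{-1}\cap\dot\Gamma$ for all $g\in\Gamma$.
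\item \textup{(Bustamante--Reyes--Riolo \cite[Theorem E]{BRR})} Let $\mathcal Q$ be a finite collection of quasiconvex subgroups. Every finite index subgroup of $\Gamma$ contains a finite index normal subgroup $V$ of $\Gamma$ with $V\cap Q_1Q_2\subset(V\cap Q_1)(V\cap Q_2)$ for all $Q_1,Q_2\in\mathcal Q$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{twococycles}]
The idea is to take two copies of the wall which cross the axis of $t$ far apart. No other translate of the axis crosses both. We preserve this in a virtually abelian quotient, and then cancel the flux in all the unwanted directions.

\emph{Step 1: axes crossing the wall.} Let $(H,\h)$ be a transverse wall, and let $\chi$ be the indicator function of $\h$. By (W3), a sequence $t^jy$ meets each coset of $H$ at most once. So by (W1), for any $g,y\in\Gamma$ we have $\chi(gt^jy)=\chi(t^jy)$ once $|j|$ is large. In particular we can define
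\[
\kappa(y)=\lim_{j\to\infty}\bigl(\chi(t^jy)-\chi(t^{-j}y)\bigr).
\]
Then $\kappa(1)=1$ by (W2). By (W1), the support $\cC$ of $\kappa$ is a finite union of double cosets $\pair t yH$. For $e\in E$ we have $t^je\in eTt^{\pm j}$, with the plus sign exactly when $e\in E^+$. It follows that $\kappa(ey)=\pm\kappa(y)$, with the same sign. Thus $E\cC=\cC$ and $E\subset\cC$.

We claim that for all but finitely many $g\in E^+$,
\begin{equation}\label{far}
\cC\cap\cC g=E\qquad\text{and}\qquad H\cap g^{-1}Hg\ \text{ is finite}.
\end{equation}
Work in a Cayley graph of $\Gamma$ on which $\Gamma$ acts on the left. Since $H$ is quasiconvex and $H\cap E$ is finite, the nearest point projection of $H$ to the quasi-line $E$ is bounded. So $g^{-1}H$ projects to within a bounded distance of $g^{-1}$. If $y\in\cC\cap\cC g$, then $y^{-1}E$ passes within a bounded distance of both $H$ and $g^{-1}H$. Hence it fellow travels $E$ for length $|g|-O(1)$. Distinct cosets of an axis group fellow travel only for a uniformly bounded length, so $y\in E$ when $|g|$ is large. For such $g$ the limit sets of $H$ and $g^{-1}H$ are disjoint, which gives the second assertion.

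Fix $j_0$ so that (\ref{far}) holds for all $g$ in the finite set $t^{j_0}D$. For the rest of the proof, a condition on $\cC g$, $H_g$ or $Ug$ refers to these $g$.

\emph{Step 2: the quotient.} Apply Theorem \ref{sep}(2) with $P_1=\pair t$ and $P_2=H$. Let $K_1$ be the intersection of the $\Gamma$-conjugates of $\ker\psi$. Then $\Gamma/K_1$ is virtually abelian, $K_1$ is torsion free, and $E\cap K_1=1$. The subgroup $H_0=H\cap K_1$ has finite index in $H$. Put $H_g=g^{-1}H_0g$. Then $H_g\le K_1$, and $H_0\cap H_g=1$ by (\ref{far}).

Write $\cC$ as a finite union of double cosets $\pair tyH_0$, and each $\cC g$ as a finite union of double cosets $\pair ty'H_g$. By Theorem \ref{sep}(1), there is a finite index normal subgroup $\Gamma_0$ such that:
\begin{itemize}
\item any two of these double cosets which are disjoint stay disjoint modulo $\Gamma_0$;
\item $\cC\cap\Gamma_0\subset\pair tH_0$;
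\item $E\Gamma_0\neq\Gamma$.
\end{itemize}
Choose $V\le\Gamma_0$ as in Theorem \ref{sep}(3) for the collection consisting of $H_0$ and the $H_g$. Set $K=K_1\cap V$ and $\Lambda=\Gamma/K$, and let $\pi$ be the quotient map. Then $\Lambda$ is virtually abelian, $E$ injects, and $\pi(H)$ is finite. So $U=\pi(\cC)$ is a finite union of cosets $\pair tx$.

We claim that
\begin{equation}\label{tame}
U\cap Ug=E .
\end{equation}
A point of the intersection comes from double cosets in $\cC$ and $\cC g$ which meet modulo $K$, and which therefore meet in $\Gamma$. By (\ref{far}) they are $\pair teH_0$ and $\pair teH_g$ for some $e\in E$. So suppose that $t^ieh\equiv t^jeh'$ modulo $K$, with $h\in H_0$ and $h'\in H_g$. Reducing modulo $K_1$ gives $i=j$, and so $h^{-1}h'\in V$. As $H_0\cap H_g=1$, the choice of $V$ forces $h\in V$. Thus $h\in K$, and our point is $t^ie\in E$.

Subgroups of $\Lambda$ are separable. So we can choose a free abelian normal subgroup $A\le\pi(\Gamma_0)$ of finite index in $\Lambda$, such that the distinct cosets $\pair tx$ making up $U$ and the $Ug$ stay distinct modulo $A$. Let $\tau$ be the positive generator of $\pair t\cap A$. Then (\ref{tame}) gives
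\begin{equation}\label{modA}
UA\cap UgA=EA,\qquad U\cap A=Ug\cap A=E\cap A=\pair\tau .
\end{equation}
Since $EA\ne\Lambda$, it also follows that $UA\neq\Lambda$.

\emph{Step 3: the cocycle of the wall.} For $h\in\Gamma$ and $x\in\Lambda$, define
\[
\xi(h,x)=\sum_{y\in\pi^{-1}(x)/(H\cap K)}\bigl(\chi(hy)-\chi(y)\bigr).
\]
For fixed $h$, only finitely many cosets $y(H\cap K)$ in all of $\Gamma$ give a non-zero term, by (W1). So $\xi$ is a cocycle. Its flux $\hat\xi(x)$ is the sum of $\kappa(y)$ over the same cosets. Thus $\hat\xi$ is supported in $U$, and is invariant under left multiplication by $E^+$.

If $y\in\cC\cap K$, then $y=t^jh$ with $h\in H_0$. Reducing modulo $K_1$ gives $j=0$, so $y\in H\cap K$. Hence $\hat\xi(1)=\kappa(1)=1$, and $\hat\xi=1$ on $E^+$.

\emph{Step 4: cancelling flux.} The cocycles form a right $\Z\Lambda$-module, via $(\xi v)(h,x)=\xi(h,xv^{-1})$ for $v\in\Lambda$. The finite group $\Lambda/A$ preserves a norm on $A\otimes\mathbb R$, so a conjugate of $\tau$ other than $\tau^{\pm1}$ is not parallel to $\tau$. Choose a homomorphism $\eta\colon A\to\Z$ which kills $\tau$ but none of these finitely many conjugates. Let $\Theta$ be the set of conjugates of $\tau$ or $\tau^{-1}$ on which $\eta$ is positive. Fix an integer $R>\sum_{\sigma\in\Theta}\eta(\sigma)$, and define
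\[
\xi_1=\xi\prod_{\sigma\in\Theta}(1-\sigma),\qquad
\xi_2=\xi\,t^{j_0}\prod_{\sigma\in\Theta}(1-\sigma^R).
\]
For $X\subset\Theta$, write $\sigma_X$ for the product of its elements. If $X$ is non-empty, then $0<\eta(\sigma_X)<R$. We now check the four properties.

(a) Both fluxes are invariant under left multiplication by $E^+$, so it suffices to evaluate at $1$. We have
\[
\hat\xi_1(1)=\sum_X(-1)^{|X|}\hat\xi(\sigma_X^{-1}),\qquad
\hat\xi_2(1)=\sum_X(-1)^{|X|}\hat\xi(\sigma_X^{-R}t^{-j_0}).
\]
By (\ref{modA}), only $X=\emptyset$ contributes, and it contributes $1$.

(b) Let $g=t^{j_0}d$. The hypotheses give $x=u\sigma_X=u'v^R$, with $u\in U$, $u'\in Ug$ and $v\in A$. By (\ref{modA}), $x\in eA$ for some $e\in E$. The sets $U$ and $Ug$ are invariant under left multiplication by $E$, so (\ref{modA}) also shows that $e^{-1}u$ and $e^{-1}u'$ lie in $\pair\tau$. Therefore $R$ divides $\eta(\sigma_X)$. So $X$ is empty, and $x=u\in E$.

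(c) If $x^{-1}\tau x\ne\tau^{\pm1}$, then $\Theta$ contains an element $\sigma=x^{-1}\tau^{\pm1}x$. Both $x\sigma^{-1}$ and $x\sigma^{-R}$ lie in $\pair tx$, and any flux is constant on this coset. So a cocycle which is a multiple of $1-\sigma$ or of $1-\sigma^R$ has zero flux at $x$.

(d) Suppose that $\xi_1(\cdot,1)$ vanishes on $K$. Then $f(\pi h)=\xi_1(h,1)$ is a well defined function on $\Lambda$, and $\xi_1(h,x)=f(hx)-f(x)$. This function changes along only finitely many edges, so it is constant near each end of $\Lambda$. If $\Lambda$ has one end, then $\hat\xi_1=0$, contrary to (a). Otherwise $\Lambda$ has two ends, each coset $\pair tx$ runs from one to the other, and $|\hat\xi_1|$ is constant. This is also impossible, since $\hat\xi_1(1)=1$ and $\hat\xi_1$ is supported in $UA\ne\Lambda$.
\end{proof}

\section{Walls in hyperbolic orbifolds}\label{walls}

\begin{proof}[Proof of Lemma \ref{wallsexist}]
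In both cases $\Gamma$ acts properly and cocompactly on $\Hy^n$, and $E$ stabilizes a geodesic $\mathcal A$. It is enough to find a quasiconvex subgroup $H$ satisfying (W3), and a properly embedded line or plane $W$ which separates the two ends of $\mathcal A$, such that $H$ acts cocompactly on $W$ and preserves its sides. Indeed, fix $o\in\mathcal A$, and let $\h$ be the set of $y$ with $y^{-1}o$ on a chosen side of $W$. If just one of $y$ and $gy$ lies in $\h$, then $y^{-1}o$ is within $d(o,g^{-1}o)$ of $W$. This gives (W1), and (W2) holds for one of the two sides.

(1) The axes of orientation preserving hyperbolic elements are dense in the space of geodesics, while the translates of $\mathcal A$ are locally finite. So some such element has an axis $W$ which crosses $\mathcal A$ and is not a translate of it. Let $H$ be the cyclic group it generates.

(2) By the hyperbolic Dehn surgery theorem \cite{Th}, for long $w$ the group $\Gamma=G/\ncl w$ is the fundamental group of a closed hyperbolic orbifold. The core of the filling is a closed geodesic with axis group $E=P/\Z w$. As $|w|\to\infty$, the holonomy representations converge to that of $M$, and the distance from a fixed basepoint to the core tends to infinity.

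By \cite{CF}, $G$ contains a closed quasi-Fuchsian surface group $J$ without parabolics. Convex cocompactness is stable under small deformations, with uniform constants. So for long $w$, the group $J$ embeds in $\Gamma$ as a quasi-Fuchsian group, and the closed geodesics it carries stay within a uniformly bounded distance of the basepoint. None of them is the core. Thus $J$ meets every conjugate of $E$ trivially.

Apply Theorem \ref{sep}(2) to $P_1=\pair t$ and $P_2=J$. The conjugates of $\psi$ are homomorphisms $\dot\Gamma\to\Z$ which all kill $J\cap\dot\Gamma$. The subgroups $gEg^{-1}\cap\dot\Gamma$ are infinite cyclic and form finitely many conjugacy classes in $\dot\Gamma$, and on each of them some conjugate of $\psi$ is non-zero. So a generic integer combination $\phi$ of these conjugates kills $J\cap\dot\Gamma$, and is injective on every $gEg^{-1}\cap\dot\Gamma$.

Let $\Sigma$ be an embedded oriented incompressible surface dual to $\phi$ in the closed manifold $\Hy^3/\dot\Gamma$. The fundamental group $H$ of any component lies in $\ker\phi$, so it satisfies (W3). By Thurston and Bonahon \cite{Th,Bo}, $H$ is either quasi-Fuchsian or a virtual fiber group. Suppose it is the latter. Then $H$ is commensurable with the kernel of a map $\Gamma_1\to\Z$, where $\Gamma_1$ has finite index in $\dot\Gamma$. As $\phi$ kills $H$ and is non-zero on $\Gamma_1$, this kernel is $\Gamma_1\cap\ker\phi$. It is a closed surface group containing the closed surface group $J\cap\Gamma_1$, necessarily with finite index. But its limit set is the whole sphere, while that of $J$ is a circle. So every component of $\Sigma$ is quasi-Fuchsian.

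By (W3), each lift $W$ of a component meets $\mathcal A$ in a compact set. Choose $j>0$ with $t^j\in\dot\Gamma$. Then $\phi(t^j)\neq0$ is the sum of the intersection numbers of $\mathcal A$ with these lifts, taking one lift from each $\pair{t^j}$-orbit. So some lift $W$ separates the ends of $\mathcal A$. Take $H$ to be its stabilizer in $\dot\Gamma$.
\end{proof}

\section{Further questions}\label{questions}

\begin{enumerate}
\item Is $d(M(\beta))=O(\log|\beta|)$ for all long slopes? There is always a large prime $r=O(\log|\beta|)$ with $q_r(\beta)=1$, but we have no control over the constant $C_r$ in Lemma \ref{rpart}. It would suffice to show that $G/\ncl L$ has a subgroup of index $O([P:L])$ mapping onto $F_2$ whenever $L$ has no short vectors. Our proof gives this only when $L$ contains a fixed long vector. Without one, the walls grow with $L$, and we cannot keep the surgeries apart.

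\item Does Theorem \ref{main} extend to manifolds with several cusps? This would bound $d(N)$ by an arbitrarily small power of the inverse injectivity radius, among manifolds of bounded volume. Our construction of transverse walls uses 3-manifold topology, and it does not apply once some cusps have been filled along subgroups of finite index.

\item We have not computed any of the constants. What are they for the figure-8 knot, and how do they compare with the degrees found experimentally in \cite{DT}?
\end{enumerate}

\end{document}
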